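\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{theo}[subsubsection]{Theorem}
\newtheorem{coro}[subsubsection]{Corollary}
\newtheorem{lemm}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[subsubsection]{Remark}
\makeatletter
\let\c@equation\c@subsubsection
\def\theequation{\thesubsubsection}
\makeatother
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\AD}{\mathbb A}
\newcommand{\gm}{\mathbf G_m}
\newcommand{\sA}{\mathscr A}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sU}{\mathscr U}
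\newcommand{\sX}{\mathscr X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bv}{\mathbf v}
\newcommand{\one}{\mathbf 1}
\newcommand{\Nm}{\mathrm N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\let\leq\leqslant \let\geq\geqslant
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\title[Integral points on toric varieties]
{Integral points of bounded height on toric varieties,
by counting lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the asymptotic formula for integral points of
bounded log-anticanonical height on toric varieties over number fields.
The formula announced by Chambert-Loir and Tschinkel is known to need a
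correction. We prove the corrected formula under their original
hypotheses and with their error term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about counting integral points on a variety over a number
field~$F$ on which a torus~$T$, split or not, acts with a dense open
orbit isomorphic to~$T$.

For projective varieties the points in question are the rational ones.
Batyrev and Tschinkel counted them with the adelic Poisson
formula~\cite{BT95,BT98}, and Salberger counted them on universal
torsors in the split case over~$\Q$~\cite{Sal}. Following a proposal of
Peyre~\cite{Pey}, later authors have kept track of all heights at
once~\cite{DT,Bon}. Takloo-Bighash, Tanimoto and Tschinkel recently
obtained a new proof along these lines, valid for all connected solvable
groups~\cite{TTT}; they note that integral points need a separate
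analysis.

Let $X$ be a smooth projective toric variety, let $D$ be a reduced
invariant divisor such that $-(K_X+D)$ is big, and let $\sU$ be a model
of $U=X\setminus D$ over~$\mathfrak o_F$. A smooth adelic metric on
$-(K_X+D)$ defines a height~$H$. Let $N(B)$ be the number of
$x\in T(F)\cap\sU(\mathfrak o_F)$ with $H(x)\leq B$. The main theorem of
Chambert-Loir and Tschinkel~\cite[\S3.11]{CLT} asserts that, barring an
``automorphic obstruction'' to the existence of integral points,
\[
 N(B)=\frac{\Theta}{(b-1)!}\,B(\log B)^{b-1}
 \bigl(1+\mathrm O(1/\log B)\bigr),\qquad \Theta>0,
\]
where $b$ is the rank of $\Pic(U)$ plus the largest number of vertices
of a face of the archimedean Clemens complex of~$D$.

\emph{With this value of~$b$, the assertion is false.} Wilsch found a
counterexample and explained it: integral points may stay away from some
strata of~$D$~\cite{Wil}. Santens then proved a corrected asymptotic
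formula, assuming that $U_{\bar F}$ has no nonconstant invertible
function~\cite{San}. His proof extends descent theory to a new class of
adelic varieties, applies the Poisson formula on their universal
torsors, shifts contours, and ends with a Tauberian theorem. His main
theorems are stated without an error term. They also cover arbitrary big
heights, which we do not consider.

We prove the displayed formula, with its error term and with no
hypothesis on invertible functions, for the corrected values of $b$
and~$\Theta$ (Theorem~\ref{thm.main}). To each face~$A$ of the Clemens
complex we attach the cone~$C_A$ of nonnegative linear relations between
the rays of~$U$ and the rays of~$A$. Then
\[ b=\max_A\,\dim C_A , \]
and $\Theta$ is a sum over the faces that attain this maximum and admit a
strictly positive relation. Each term is the product of
\begin{itemize}
\item the integral of an exponential function over~$C_A$;
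\item the integral of~$H^{-1}$ over the integral points of a closed
subgroup of $T(\AD_F)$, pushed to the stratum of~$A$.
\end{itemize}
Equidistribution comes with the proof. If $U_{\bar F}$ has no nonconstant
invertible function and some face of maximal dimension admits a strictly
positive relation, we recover the theorem of~\cite{CLT}, constant
included (Proposition~\ref{prop.compare}).

The argument is as follows. Outside finitely many places, an integral
point determines a family of ideals, one for each ray of~$U$. We spread
the unit mass of each family over a small ball in a product of idele
class groups. By counting lattice points in convex sets, one sees that
the resulting measure has an almost exponential density. This encloses
$N(B)$ between two integrals over an abelian Lie group. That group has a
one-parameter subgroup which changes the height and nothing else, and
integrating along it leaves the volume of a polytope. The count requires
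no L-function, Poisson formula, contour shift, Tauberian theorem or
descent theory. Only when $U_{\bar F}$ has nonconstant invertible
functions is there one more step, which uses a Fourier series on a
compact group and Baker's theorem.

Several ingredients are borrowed. The Hecke characters attached to the
rays in~\cite{BT95} come from the same idele class groups as ours. The
M\"obius function for families of ideals is that of~\cite{Sal}, and
counting ideals as lattice points goes back to Dedekind and Weber.
Localization near the faces of the Clemens complex comes
from~\cite{Igusa,CLT,San}, and the obstruction from~\cite{Wil}. The
closest method is that of~\cite{TTT}, which also separates one sum over
ideals per boundary divisor and averages on the adelic quotient. What we
add is the spreading argument, which handles the sharp height condition
with an error term, and Lemma~\ref{lem.cones}, which treats all pairs
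$(X,D)$ together.

Section~\ref{sec.tools} sets up the local coordinates, the cones and the
measures. Section~\ref{sec.main} proves the theorem and then compares it
with the statement in~\cite{CLT}, no result of which is used in the proof.

\section{Toolbox}\label{sec.tools}

\subsection{Tori and fans}
Local fields carry their normalized absolute values. For an element~$z$
of a local field, or an idele, we put $t(z)=-\log\abs z$. \emph{Smooth}
means $\mathscr C^\infty$ in the archimedean variables and locally
constant in the others.

Let $T$ be a torus of positive dimension over~$F$, split by a finite
Galois extension~$E$ with group~$\Gamma$ and decomposition
groups~$\Gamma_v$. Let $\bar M$ and $\bar N$ be its lattices of
characters and cocharacters over~$E$. Put $M=\bar M^\Gamma$ and
$N_\R=\Hom(M,\R)$, and define
\[ \ell\colon T(\AD_F)\to N_\R,\qquad
   \langle m,\ell(x)\rangle=t(m(x)). \]
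The subgroup $T(F)$ is discrete, and $\ell$ induces a proper surjection
$T(\AD_F)/T(F)\to N_\R$~\cite{Ono61}.

For $v\mid\infty$, put $N_v=(\bar N\otimes\R)^{\Gamma_v}$ and
$\exp(n\otimes s)=n(e^{-s})$. Then $T(F_v)$ is the direct product of its
maximal compact subgroup and $\exp(N_v)$. We write
$N_\infty=\bigoplus_{v\mid\infty}N_v$, again denote by~$\ell$ the induced
linear map $N_\infty\to N_\R$, and call its kernel~$N_\infty^1$.

Let $X$ be a smooth projective equivariant compactification of~$T$.
Over~$E$ it is given by a complete, regular, $\Gamma$-stable fan, whose
rays we identify with their primitive generators (see~\cite{Ful} for
toric geometry). Let $\sA$ and $\sA_v$ be the sets of orbits of rays
under $\Gamma$ and~$\Gamma_v$. We call a subset of~$\sA_v$ a \emph{cone}
if the rays occurring in it span a cone of the fan; the empty set is a
cone.

An orbit $\alpha\in\sA$ defines a boundary divisor~$D_\alpha$, a finite
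extension $F_\alpha$ of~$F$, and a morphism
$\iota_\alpha\colon\Res_{F_\alpha/F}\gm\to T$. Its rays all restrict to
the same linear form $n_\alpha\in N_\R$, and
\[ \ell(\iota_\alpha(z))=t(z)\,n_\alpha
   \qquad (z\in\AD_{F_\alpha}^\times). \]
The orbits $\beta\in\sA_v$ contained in~$\alpha$ correspond to the places
of~$F_\alpha$ above~$v$. We write $F_\beta$ for the completion,
$\iota_\beta\colon F_\beta^\times\to T(F_v)$ for the induced map, and
$n_\beta=n_\alpha$. If $v\mid\infty$, then
$\iota_\beta(z)=\exp(t(z)\bv_\beta)$ for real $z>0$, where
$\bv_\beta\in N_v$ is a positive multiple of the sum of the rays
in~$\beta$.

\subsection{Heights and local coordinates}
Let $D$, $U$, $\sU$ and the metric be as in the introduction. Write
$\sA=\sA_U\sqcup\sA_D$ and $\sA_v=\sA_{U,v}\sqcup\sA_{D,v}$, according to
whether a divisor meets~$U$ or lies in~$D$. Then
$-(K_X+D)=\sum_{\alpha\in\sA_U}D_\alpha$, and $\sA_U\neq\varnothing$
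since this divisor is big. If $\mathsf f$ is its canonical section, we
have $H=\prod_vH_v$ on~$T(F)$, with $H_v=\norm{\mathsf f}_v^{-1}$. For
finite~$v$, let $\delta_v$ be the characteristic function of the compact
open set of integral points in~$U(F_v)$.

Fix a finite set~$S$ of places, containing the archimedean ones, outside
which $E$ is unramified and the model and the metric are, over~$E$, those
given by the toric scheme of the fan. Put $F_S=\prod_{v\in S}F_v$ and
$H_S=\prod_{v\in S}H_v$, and let $\delta_S$ be the product of
the~$\delta_v$ over the finite $v\in S$. Let $K^S$ be the maximal compact
subgroup of $T(\AD_F^S)$.

Consider families $\ba=(\mathfrak a_\alpha)_{\alpha\in\sA_U}$, where
$\mathfrak a_\alpha$ is a nonzero integral ideal of~$F_\alpha$ prime
to~$S$. Let $\Nm\ba$ be the product of their norms. Representing ideals
by ideles with trivial components above~$S$, we get a coset
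$\iota(\ba)K^S$. Let $\sF$ be the set of families such that, for every
$v\notin S$, the primes above~$v$ which divide~$\ba$ form a cone
in~$\sA_{U,v}$.

\begin{lemm}\label{lem.good}
The set of integral points of $T(\AD_F^S)$ is the disjoint union of the
cosets $\iota(\ba)K^S$, for $\ba\in\sF$. On such a coset,
$\prod_{v\notin S}H_v=\Nm\ba$.
\end{lemm}
\begin{proof}
Let $v\notin S$. The valuation embeds the quotient of $T(F_v)$ by its
maximal compact subgroup into $\bar N^{\Gamma_v}$. It sends the image
under~$\iota_\beta$ of a uniformizer to the sum of the rays in~$\beta$.
As the fan is complete and regular, each element of $\bar N^{\Gamma_v}$
is uniquely a combination of these sums with integer coefficients
$k_\beta\geq0$ supported on a cone. In the affine chart of that cone,
the equation of the divisor of a ray in~$\beta$ has valuation~$k_\beta$.
So a point is integral exactly when $k_\beta=0$ for all
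$\beta\in\sA_{D,v}$, and then $H_v$ is the product of the
$k_\beta$-th powers of the norms of the primes~$\beta$.
\end{proof}

Now let $v\in S$, let $\sigma\subset\sA_v$ be a cone, and let $X_\sigma$
be the corresponding affine open subset of~$X_{F_v}$. The $\iota_\beta$
identify $T_\sigma=\prod_{\beta\in\sigma}F_\beta^\times$ with a closed
subgroup of $T(F_v)$. Every point of $X(F_v)$ lies in the closed orbit
of exactly one~$X_\sigma$.

\begin{lemm}\label{lem.chart}
Multiplication $T(F_v)\times T_\sigma\to T(F_v)$ extends to a smooth open
surjection
\[ T(F_v)\times\prod_{\beta\in\sigma}F_\beta\to X_\sigma(F_v),
   \qquad(\xi,z)\mapsto\xi z . \]
The function $H_v(\xi z)\prod_{\beta\in\sigma\cap\sA_{U,v}}\abs{z_\beta}$
extends to a smooth positive function of $(\xi,z)$. Every compact subset
of $X_\sigma(F_v)$ is contained in the image of
$\Omega_0\times\{\abs{z_\beta}\leq1\}$ for some compact
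$\Omega_0\subset T(F_v)$.
\end{lemm}
\begin{proof}
The rays of~$\sigma$ are part of a basis of~$\bar N$. Hence
$T\times\prod\Res_{F_\beta/F_v}\mathbf A^1\to X_\sigma$ is a torsor under
$\prod\Res_{F_\beta/F_v}\gm$. By Hilbert's Theorem~90 it is surjective on
$F_v$-points, and it is open because it is smooth. The pull-back of
$D_\beta$ is defined by the norm of~$z_\beta$, which gives the second
assertion. Finally, any compact set is contained in the image of a
compact set, and a bound on~$z$ can be absorbed into~$\Omega_0$.
\end{proof}

\subsection{Faces and their cones}
A \emph{face} is a family $A=(A_v)_{v\mid\infty}$ of cones
$A_v\subset\sA_{D,v}$, which we identify with their disjoint union. These
are the faces of the archimedean analytic Clemens complex of~$D$,
including the empty one. Put $I=\sA_U\sqcup A$, and for $t\in\R^I$ set
\[ n(t)=\sum_{i\in I}t_in_i,\qquad
   \rho(t)=\sum_{\alpha\in\sA_U}t_\alpha,\qquad
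   C_A=\{t\in\R_{\geq0}^I\,;\,n(t)=0\}. \]

Since $-(K_X+D)$ is big, it is $\R$-linearly equivalent to a combination
of all the boundary divisors with positive coefficients. Averaging
over~$\Gamma$, we find $m\in M\otimes\R$ with
$\langle m,n_\alpha\rangle>0$ for all $\alpha\in\sA_D$. It follows that
$\rho>0$ on $C_A\setminus\{0\}$. This is our only further use of bigness.

Hoffman's theorem~\cite{Hof} says that the distance from a point to the
nonempty solution set of a fixed system of linear inequalities is at most
a constant times the largest violation. In particular,
\begin{equation}\label{eq.hoffman}
 \operatorname{dist}(t,C_A)\ll\abs{n(t)}+\max(0,-\min_it_i).
\end{equation}

\begin{defi}
Let $b=\max_A\dim C_A$. A face~$A$ is \emph{unobstructed} if $C_A$
contains a vector whose coordinates are all positive. It is
\emph{dominant} if it is unobstructed and $\dim C_A=b$.
\end{defi}

The next lemma uses the space
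$Y=Y(A)=\bigoplus_{v\mid\infty}\R^{\sA_{U,v}\sqcup A_v}$. Define
$\iota\colon Y\to N_\infty$ by sending the basis vector~$\beta$
to~$\bv_\beta$. Define $t\colon Y\to\R^I$ by sending it to the basis
vector~$\beta$ if $\beta\in A$, and to the one indexed by the
$\Gamma$-orbit of~$\beta$ otherwise. Then $\ell\circ\iota=n\circ t$.

\begin{lemm}\label{lem.cones}
Assume that $\dim C_A=b$, and that no coordinate indexed by an element
of~$A$ vanishes identically on~$C_A$. Then:
\begin{enumerate}
\item $A$ is dominant;
\item there is $y_0\in Y$ with $\iota(y_0)=0$ and $\rho(t(y_0))=1$;
\item $\iota(Y)$ contains $N_\infty^1$.
\end{enumerate}
In particular, dominant faces exist and $b\geq1$.
\end{lemm}
\begin{proof}
Choose $t_0\in C_A$ with positive coordinates on~$A$. Let $y\in Y$ have
nonnegative coordinates, and let $a\in N_\infty$ satisfy
$\ell(a+\iota(y))=0$. We claim that $a=\iota(y')$ for some $y'\in Y$
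whose coordinates outside~$A$ are nonnegative.

The fan is complete, so for large~$R$ the vector
$a_v+R\sum_{\beta\in A_v}\bv_\beta$ lies in the relative interior of a
cone containing the rays of~$A_v$. This cone is $\Gamma_v$-stable; write
it as $A_v\sqcup B_v$. Then $a_v$ is a combination of the $\bv_\beta$,
$\beta\in A_v\sqcup B_v$, with positive coefficients on~$B_v$. Let $A'$ be
the face obtained by adding $B_v\cap\sA_{D,v}$ to each~$A_v$. The
coefficients define $y'\in Y(A')$ with $\iota(y')=a$. Adding a large
multiple of~$t_0$ to $t(y+y')$, we get a vector of $C_{A'}$ whose new
coordinates are positive. But $C_A$ is the subset of $C_{A'}$ where the
new coordinates vanish, and $\dim C_A$ is maximal. So $A'=A$, which
proves the claim.

The case $y=0$ gives~c). Next, let all coordinates of~$y$ be~$1$ and take
$a=-\iota(y)$. Then $y+y'$ lies in $\ker\iota$ and has positive
coordinates outside~$A$. This gives~b), and adding a large multiple
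of~$t_0$ to $t(y+y')$ gives~a). To find a dominant face, take any face
with $\dim C_A=b$ and delete the elements whose coordinates vanish
on~$C_A$.
\end{proof}

\subsection{Measures}\label{ss.measures}
Let $A$ be a dominant face. Fix a Lebesgue measure on $V_A=n(\R^I)$,
normalized by $\Hom(M,\Z)$ if $V_A=N_\R$. With the standard measure
of~$\R^I$, it determines a measure on $\ker n$, and we put
\[ \sX_A=\int_{C_A}e^{-\rho(t)}\dd t>0 . \]

For any face, give $T_A=\prod_{\beta\in A}F_\beta^\times\subset
T(F_\infty)$ the Haar measure $\mathrm dz$ whose image under
$z\mapsto(t(z_\beta))$ is the Lebesgue measure of~$\R^A$. By
Lemma~\ref{lem.chart}, $T(F_\infty)/T_A$ is an orbit in $X(F_\infty)$ on
which the archimedean local heights are finite.

Let $\sG_A\subset T(\AD_F)$ be the closed subgroup generated by $T(F)$,
$T_A$ and the groups $\iota_\alpha(\AD_{F_\alpha}^\times)$,
$\alpha\in\sA_U$. The map $\ell\colon\sG_A/T(F)\to V_A$ is proper and
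surjective. We normalize the Haar measure of~$\sG_A$ so that this map
preserves measures. Put
\begin{equation}\label{eq.kappa}
 \kappa=\lim_{s\to1^+}(s-1)^{\abs{\sA_U}}\sum_{\ba\in\sF}\Nm\ba^{-s};
\end{equation}
Proposition~\ref{prop.spread} will show that this limit exists and is
positive. On the space
\[ X_S=\prod_{v\in S,\ v\nmid\infty}U(F_v)\times X(F_\infty) \]
we define a Borel measure~$\tau_A$ by
\begin{equation}\label{eq.tau}
 \int\theta\dd\tau_A=\kappa\int_{\sG_A/T_A}
 \one_{K^S}(g^S)\,\theta(g_S)\,H_S(g_S)^{-1}\dd g .
\end{equation}
It is carried by the points whose archimedean component lies in the orbit
$T(F_\infty)/T_A$. The product $\sX_A\tau_A$ does not depend on the
measure chosen on~$V_A$.

\section{Integral points}\label{sec.main}

\subsection{Setup}\label{ss.setup}
For a smooth function $\theta\geq0$ with compact support on~$X_S$, let
\[ N(\theta;B)=\sum_x\theta(x), \]
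the sum being over the $x\in T(F)$ that are integral outside~$S$ and
satisfy $H(x)\leq B$. Thus $N(B)=N(\delta_S;B)$. We write $L=\log B$ and
assume $L\geq1$. Implied constants may depend on the data fixed above
and on~$\theta$.

Until \S\ref{ss.final}, we fix cones $\sigma=(\sigma_v)_{v\in S}$, with
$\sigma_v\subset\sA_{U,v}$ at the finite places, and assume that $\theta$
has compact support in $X_\sigma(F_S)=\prod X_{\sigma_v}(F_v)$. Write
$\sigma=A\sqcup J$, where the face~$A$ consists of the elements belonging
to~$D$. Then $T_\sigma=T_A\times T_J$. Let $T_J^+\subset T_J$ be defined
by $\abs{z_\beta}\leq1$ for all $\beta\in J$.

The support of~$\theta$ in $T(F_S)$ is relatively compact
modulo~$T_\sigma$. So there is a smooth function $\omega\geq0$ with
compact support on $T(F_S)/T_J$ such that
$\int_{T_A}\omega(xz^{-1})\dd z=1$ for every $x\in T(F_S)$ with
$\theta(x)\neq0$. For $\xi\in T(F_S)$, let $\bar\xi\in X_S$ be the limit
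of $\xi z$ as $z\in T_A$ tends to~$0$, and set
\[ \psi(\xi)=\omega(\xi)\,\theta(\bar\xi),\qquad
   h(\xi)=\log H_S(\bar\xi),\qquad r(\xi)=1+\abs{h(\xi)} . \]

Suppose that $\omega(\xi)\theta(\xi z)\neq0$, with $z\in T_A$. Write
$\xi z=\xi_0z'_Az'_J$ as in Lemma~\ref{lem.chart}, with $\xi_0$ in a
compact set and the coordinates of~$z'$ of absolute value at most~$1$.
Since $\xi$ is bounded modulo~$T_J$, the element $z/z'_A$ stays in a
compact set. Hence there are a constant $c_0\geq1$ and a compact set
$\Omega_0\subset T(F_S)$ such that
\[ t(z_\beta)\geq-c_0\quad(\beta\in A),\qquad
   \xi\in\Omega:=\Omega_0T_J^+ . \]
The support of~$\psi$ also lies in~$\Omega$. We enlarge~$\Omega_0$ so that
these statements remain true after multiplying~$\xi$ by any element of a
fixed compact neighbourhood of~$1$.

Writing $\xi\in\Omega$ as $\xi_0z_J$, and using that the functions of
Lemma~\ref{lem.chart} are smooth on a compact set, we obtain the
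following facts.
\begin{enumerate}
\item[(i)] One has $h(\xi)=\sum_{\beta\in J}t(z_\beta)+\mathrm O(1)$. Hence
$h(\xi)=r(\xi)+\mathrm O(1)$ and $\abs{\ell(\xi)}\ll r(\xi)$.
\item[(ii)] The function~$\psi$ is bounded on~$\Omega$, and so are all
invariant derivatives of positive order of $\psi$ and~$h$.
\item[(iii)] If $z\in T_A$ and $\min t(z_\beta)\geq-c_0$, then
$\theta(\xi z)-\theta(\bar\xi)$ and $\log H_S(\xi z)-h(\xi)$ are
$\mathrm O(e^{-\min t(z_\beta)/2})$.
\end{enumerate}

By compactness, there is a compact open subgroup $K$ of $T(\AD_{F,\fin})$,
of product form and equal to~$K^S$ outside~$S$, which leaves $\theta$,
$\omega$ and~$H_S$ invariant. We take $\Omega$ stable under the
$S$-component of~$K$, and view it as a subset of $T(\AD_F)/K$. The
quotient
\[ G=T(\AD_F)/T(F)K \]
is an abelian Lie group, and $G^1=\ker(\ell\colon G\to N_\R)$ is compact.
For $g\in G$, let $\Omega(g)$ be the set of $\xi\in\Omega$ whose class is
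$g^{-1}$. By~(i), the part of~$\Omega$ where $r\leq R$ is covered by
$\mathrm O(R^{\abs J})$ translates of one compact set. Since $T(F)$ is
discrete, we get:
\begin{enumerate}
\item[(iv)] The set $\{\xi\in\Omega(g)\,;\,r(\xi)\leq R\}$ has
$\mathrm O(R^{\abs J})$ elements. It is empty unless
$\abs{\ell(g)}\ll R$.
\end{enumerate}

For $\alpha\in\sA_U$, choose a compact open subgroup
$K_\alpha=\prod K_{\alpha,w}$ of the finite ideles of~$F_\alpha$, maximal
outside~$S$, with $\iota_\alpha(K_\alpha)\subset K$. Put
\[ P=\prod_{\alpha\in\sA_U}\AD_{F_\alpha}^\times/F_\alpha^\times K_\alpha,
   \qquad Q=P\times T_A . \]
The maps $\iota_\alpha$ and the inclusion of~$T_A$ define
$\pi\colon Q\to G$. The functions~$t$ on the factors define a proper
surjection $t\colon Q\to\R^I$, with $\ell\circ\pi=n\circ t$. We give $P$
and~$Q$ the Haar measures whose images under~$t$ are the Lebesgue
measures, and write $\rho$ for $\rho\circ t$. A family $\ba$ has a class
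in~$P$, still denoted~$\ba$, and $\rho(\ba)=\log\Nm\ba$.

\subsection{Spreading out the ideals}
Let $\mathsf B_\eps\subset\prod_{\alpha\in\sA_U}(F_\alpha\otimes\R)$ be
the set of elements all of whose real and complex coordinates are within
distance~$\eps$ of~$1$. Fix $\eps_0>0$ so small that
$\mathsf B_{\eps_0}$ injects into~$P$ and that $\abs{t_\alpha}\leq1$ on it.

\begin{prop}\label{prop.spread}
There is $\eta\in(0,1/2]$ with the following property. Put
$\eps(p)=e^{-\eta\min_\alpha t_\alpha(p)}$, and let $\nu_\ba$ be the Haar
measure on $\ba\,\mathsf B_{\eps_0\eps(\ba)}\subset P$, normalized to have
mass~$1$. Then $\sum_{\ba\in\sF}\nu_\ba$ has density
\[ \kappa\,e^{\rho(p)}\bigl(1+\mathrm O(\eps(p))\bigr), \]
and this density vanishes if $\min t_\alpha(p)<-1$. The constant $\kappa$
is positive and is given by~\eqref{eq.kappa}.
\end{prop}
\begin{proof}
Let $d_\alpha=[F_\alpha:\Q]$, $d=\sum d_\alpha$, $\eta_0=1/(4d)$ and
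$\eta=\eta_0/(d+1)$. Let $0<\eps\leq\eps_0$.

First fix~$\alpha$, and let $\mathsf B_{\alpha,\eps}$ be the corresponding
factor of~$\mathsf B_\eps$. For an idele~$p$ of~$F_\alpha$, we count the
integral ideals~$\mathfrak a$ prime to~$S$ such that the class of~$p$
lies in $\mathfrak a\mathsf B_{\alpha,\eps}$. They correspond bijectively
to the $\lambda\in F_\alpha$ with
\[ \lambda p\in\mathsf B_{\alpha,\eps}\times
   \prod_{w\mid S,\ w\nmid\infty}K_{\alpha,w}\times
   \prod_{w\nmid S}\mathfrak o_w , \]
the ideal being that of $\lambda p$. Put $t=t(p)$. Modulo
$F_\alpha^\times$, we may write $p$ as the product of the archimedean
scalar $e^{-t/d_\alpha}$ and an idele in a fixed compact set. The finite
conditions then confine~$\lambda$ to a finite union of cosets of a
lattice, with finitely many possibilities for this union. The archimedean
condition confines it to a convex set of diameter
$\mathrm O(e^{t/d_\alpha})$. For $t\geq-1$, the number of solutions is
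therefore volume times density, up to
$\mathrm O(e^{(1-1/d_\alpha)t})$. Volume times density is proportional to
the adelic measure of the set of conditions, hence to
$\eps^{d_\alpha}\abs p^{-1}$. For $t<-1$ there is no solution. So for
every~$p$ the count is
\begin{equation}\label{eq.one}
 \kappa_\alpha\eps^{d_\alpha}e^{t}+\mathrm O(e^{(1-\eta_0)t}),
\end{equation}
with $\kappa_\alpha>0$, uniformly in~$\eps$.

Define $\mu$ on families of ideals by
$\one_\sF(\ba)=\sum_{\bd\mid\ba}\mu(\bd)$. It is a product of local
factors indexed by $v\notin S$. These are uniformly bounded and supported
on squarefree families. They vanish on families whose norm is that
of~$v$, because a single ray spans a cone. Hence
$\sum\abs{\mu(\bd)}\Nm\bd^{-3/4}<\infty$. Moreover
$\sum\mu(\bd)/\Nm\bd>0$, since its Euler factor at~$v$ is the product of
the numbers $1-1/\Nm\beta$, for the primes $\beta\in\sA_{U,v}$, and of the
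sum of $1/\Nm\ba$ over the $\ba\in\sF$ supported above~$v$. Now multiply
the estimates~\eqref{eq.one} at $p/\bd$ over~$\alpha$, and sum
against~$\mu(\bd)$. For $p\in P$ with $\min t_\alpha(p)\geq-1$, we find
\begin{equation}\label{eq.ball}
 \#\{\ba\in\sF\,;\,p\in\ba\mathsf B_\eps\}
 =\kappa'\eps^de^{\rho(p)}
  +\mathrm O(e^{\rho(p)-\eta_0\min t_\alpha(p)}),\qquad\kappa'>0.
\end{equation}

If $p$ is in the support of $\nu_\ba$, then
$\abs{t(p)-t(\ba)}\ll\eps(\ba)\leq1$, so that
$\eps(\ba)=\eps(p)(1+\mathrm O(\eps(p)))$ and $\eps(\ba)\asymp\eps(p)$. The
Haar measure of $\mathsf B_\eps$ is a constant times
$\eps^d(1+\mathrm O(\eps))$. When $\eps(p)$ is small, we bound the density
at~$p$ from above and below by applying~\eqref{eq.ball} with two radii of
the form $\eps_0\eps(p)(1+\mathrm O(\eps(p)))$. The result is
$\kappa e^{\rho(p)}$, for some $\kappa>0$, with a relative error
\[ \ll\eps(p)+\eps(p)^{-d}e^{-\eta_0\min t_\alpha(p)}=2\eps(p). \]
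When $\eps(p)$ is not small, we only need the bound
$\mathrm O(e^{\rho(p)})$, which follows from~\eqref{eq.ball} with
$\eps=\eps_0$. Finally, integrating $e^{-s\rho}$ against $\sum\nu_\ba$
gives $\sum\Nm\ba^{-s}=\kappa(s-1)^{-\abs{\sA_U}}(1+\mathrm O(s-1))$.
\end{proof}

\subsection{From the sum to an integral}
For $q\in Q$, put $\eps(q)=e^{-\eta\min_{i\in I}t_i(q)}$. Let $Q^+$ be the
subset where $\min t_i(q)\geq-c_0$; the function~$\eps$ is bounded there.
We write $\one[\,\cdot\,]$ for the indicator of a condition.

\begin{prop}\label{prop.sandwich}
There is a constant~$c$ such that $N^-\leq N(\theta;B)\leq N^+$, where
\[ N^\pm=\kappa\int_{Q^+}\sum_{\xi\in\Omega(\pi(q))}
 \bigl(\psi(\xi)\pm c\eps(q)\bigr)\,
 \one\bigl[\rho(q)+h(\xi)\leq L\pm c\eps(q)\bigr]\,e^{\rho(q)}\dd q . \]
\end{prop}
\begin{proof}
By Lemma~\ref{lem.good}, each point~$x$ counted by $N(\theta;B)$ lies,
outside~$S$, in a unique coset $\iota(\ba)K^S$. Insert the factor
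$1=\int_{T_A}\omega(x_Sz^{-1})\dd z$ and put
$\xi=x\,\iota(\ba)^{-1}z^{-1}$. This gives the identity
\[ N(\theta;B)=\sum_{\ba\in\sF}\int_{T_A}\sum_{\xi\in\Omega(\pi(\ba,z))}
 \omega(\xi)\theta(\xi z)\,
 \one\bigl[\rho(\ba)+\log H_S(\xi z)\leq L\bigr]\dd z, \]
where we may restrict to $t(z_\beta)\geq-c_0$.

Insert also $1=\int\mathrm d\nu_\ba(p)$. Write $p=\ba y$ with
$y\in\mathsf B_{\eps_0\eps(\ba)}$, and set $q=(p,z)$ and
$\xi'=\xi\,\iota(y)^{-1}$. The map $\xi\mapsto\xi'$ is a bijection between
the fibres of $T(\AD_F)/K\to G$ above $\pi(\ba,z)^{-1}$ and $\pi(q)^{-1}$.
By the choice of~$\Omega$, both $\xi$ and $\xi'$ lie in~$\Omega$ whenever
$\omega(\xi)\theta(\xi z)$ or $\psi(\xi')$ is nonzero. By (ii) and~(iii),
\begin{align*}
 \omega(\xi)\theta(\xi z)&=\psi(\xi')+\mathrm O(\eps(q)),\\
 \rho(\ba)+\log H_S(\xi z)&=\rho(q)+h(\xi')+\mathrm O(\eps(q)).
\end{align*}
So each term lies between the two expressions
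\[ \max\bigl(0,\psi(\xi')\pm c\eps(q)\bigr)\,
   \one\bigl[\rho(q)+h(\xi')\leq L\pm c\eps(q)\bigr], \]
which no longer involve~$\ba$. Sum over~$\ba$ using
Proposition~\ref{prop.spread}. Its relative error $\mathrm O(\eps(q))$ is
absorbed by increasing~$c$, and dropping the maximum with~$0$ only weakens
the lower bound.
\end{proof}

\subsection{Faces that do not contribute}

\begin{lemm}\label{lem.upper}
One has $N(\theta;B)\ll BL^{\dim C_A-1}$.
\end{lemm}
\begin{proof}
We bound~$N^+$. Consider the terms with $R\leq r(\xi)<R+1$, for an integer
$R\geq1$. By~(i), they satisfy $\rho(q)=L-R-j+\mathrm O(1)$ for some
integer $j\geq0$. By~(iv), there are $\mathrm O(R^{\abs J})$ of them for
each~$q$, and $\abs{n(t(q))}\ll R$.

By~\eqref{eq.hoffman}, $t(q)$ is at distance $\mathrm O(R)$ from a point
of~$C_A$ at which $\rho=L+\mathrm O(R+j)$. If $C_A\neq0$, then $t(q)$ is
at distance $\mathrm O(R+j)$ from the polytope $C_A\cap\{\rho=L\}$, which
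has dimension $\dim C_A-1$ and diameter $\mathrm O(L)$. If $C_A=0$, then
$\abs{t(q)}\ll R$ and $L\ll R+j$. In both cases $q$ is confined to a set
of measure $\ll(R+j)^{\abs I+1}L^{\dim C_A-1}$. It remains to multiply by
$R^{\abs J}Be^{-R-j}$ and to sum over $R$ and~$j$.
\end{proof}

\begin{lemm}\label{lem.empty}
Assume that the coordinate of some $\beta\in A$ vanishes on~$C_A$. Then
each point~$x_0$ in the closed orbit of $X_\sigma(F_S)$ has a
neighbourhood that contains no point of $T(F)$ integral outside~$S$.
\end{lemm}
\begin{proof}
Let $x$ be such a rational point in a fixed compact neighbourhood
of~$x_0$. Write $x_S=\xi_0z$ as in Lemma~\ref{lem.chart}, and let $\ba$ be
the family of ideals of~$x$. The product formula $\ell(x)=0$ reads
\[ \sum_{\alpha\in\sA_U}\log(\Nm\mathfrak a_\alpha)\,n_\alpha
   +\sum_{i\in\sigma}t(z_i)\,n_i=\mathrm O(1). \]
The left side is $n(t)$ for a vector $t\in\R_{\geq0}^I$ with
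$t_\beta=t(z_\beta)$. By~\eqref{eq.hoffman}, $t(z_\beta)$ is bounded.
So $x_S$ lies in a fixed compact set disjoint from the divisor
$z_\beta=0$, whereas $x_0$ lies on this divisor.
\end{proof}

\subsection{Integrating along the height}
In this subsection and the next, $A$ is dominant. Choose $u\in C_A$ with
positive coordinates and $\rho(u)=1$. Let $W=\ker n\cap\ker\rho$, a space
of dimension $b-1$, and let $W'$ be a complement of~$W$ in $\ker\rho$.
Since $n\colon W'\to V_A$ is an isomorphism, $W'$ inherits a measure. We
give $W$ the measure $\mathrm dw$ for which $\mathrm ds\dd w$ is the
measure of $\ker n=\{su+w\}$. For $w\in W$, put
\[ \norm w=\max_{i\in I}(-w_i/u_i),\qquad
   \Pi=\{w\in W\,;\,\norm w\leq1\}. \]
Then $u+\Pi=C_A\cap\{\rho=1\}$. So $\Pi$ is a compact polytope containing
$0$ in its interior, the function $\norm\cdot$ is its gauge, and
\begin{equation}\label{eq.vol}
 \sX_A=\vol(\Pi)\int_0^\infty s^{b-1}e^{-s}\dd s=(b-1)!\,\vol(\Pi).
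\end{equation}

The positive real numbers in the archimedean fields $F_\beta$ give a
homomorphism $\exp\colon Y\to Q$, with $t\circ\exp=t$ and
$\pi\circ\exp=\exp\circ\,\iota$. We identify $\R^I$ with a subspace of~$Y$
on which $t$ is the identity. Let $Q^1$ be the compact group
$\ker(t\colon Q\to\R^I)$, with its Haar probability measure. Define
\begin{align*}
 \Phi(g)&=\sum_{\xi\in\Omega(g)}\psi(\xi)e^{-h(\xi)} &&(g\in G),\\
 \Psi(g)&=\int_{W'}\int_{Q^1}\Phi\bigl(g\,\pi(\exp(w')k)\bigr)\dd k\dd w'
 &&(g\in G^1).
\end{align*}
By (i), (ii) and~(iv), the function~$\Phi$ is smooth, and it decays
exponentially in $\abs{\ell(g)}$ together with all its invariant
derivatives. Hence $\Psi$ is smooth.

\begin{prop}\label{prop.flow}
One has
\[ N(\theta;B)=\kappa B\int_{L\Pi}\Psi\bigl(\pi(\exp(Lu+w))\bigr)\dd w
   +\mathrm O(BL^{b-2}). \]
\end{prop}
\begin{proof}
We evaluate~$N^\pm$. With $y_0$ as in Lemma~\ref{lem.cones}, each $q\in Q$
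is uniquely of the form
\[ q=\exp(sy_0+Lu+w+w')\,k,\qquad s\in\R,\ w\in W,\ w'\in W',\ k\in Q^1, \]
and $\mathrm dq=\mathrm ds\dd w\dd w'\dd k$. We have $\rho(q)=L+s$, while
$\pi(q)$ \emph{does not depend on}~$s$.

Fix $w$, $w'$, $k$ and $\xi\in\Omega(\pi(q))$, and integrate over~$s$.
Write $h=h(\xi)$, $r=r(\xi)$, $\lambda=L-\norm w$ and $s=-h-x$. The
integral is
\begin{equation}\label{eq.inner}
 Be^{-h}\int\one[q\in Q^+]\,\bigl(\psi(\xi)\pm c\eps(q)\bigr)\,
 \one[x\geq\mp c\eps(q)]\,e^{-x}\dd x .
\end{equation}
We compare it with
$Be^{-h}\int\one[\lambda\geq0]\,\psi(\xi)\,\one[x\geq0]\,e^{-x}\dd x$. In
both integrals, $x$ is bounded from below. As $n(w')=-\ell(\xi)$, we have
$\abs{w'}\ll r$, and so
\[ \min_i\,t_i(q)/u_i=\lambda+\mathrm O(r+\abs x). \]
Choose $c_1>0$ such that this error is at most $\abs\lambda/2$ when
$r+\abs x\leq c_1\abs\lambda$.

The range $r+\abs x>c_1\abs\lambda$ contributes
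$\mathrm O(Be^{-r/2-c_1\abs\lambda/2})$ to each of the two expressions.
Consider the other range. If $\lambda>0$, then $q\in Q^+$ and
$\eps(q)\ll e^{-\eta'\lambda}$ for a fixed $\eta'>0$, so the contributions
differ by $\mathrm O(Be^{-r-\eta'\lambda})$. If $\lambda<0$, then
$q\in Q^+$ forces $\lambda=\mathrm O(1)$, and the trivial bound
$\mathrm O(Be^{-r})$ is enough. After decreasing~$\eta'$, we conclude that
\eqref{eq.inner} equals
\[ B\,\psi(\xi)e^{-h}\,\one[w\in L\Pi]
   +\mathrm O\bigl(Be^{-r/2}e^{-\eta'\abs{L-\norm w}}\bigr). \]

The first term gives the stated integral. By~(iv), summing $e^{-r/2}$
over~$\xi$ and integrating over $w'$ and~$k$ gives $\mathrm O(1)$. Lastly,
$\int_We^{-\eta'\abs{L-\norm w}}\dd w\ll L^{b-2}$: for $b\geq2$ because
$\vol(R\Pi)=R^{b-1}\vol(\Pi)$, and for $b=1$ because the integral is
$e^{-\eta'L}$.
\end{proof}

\subsection{Averaging over the polytope}
Let $G_A$ be the closure of $\pi(Q)$ in~$G$, which is also the image
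of~$\sG_A$. It is the direct product of $\pi(\exp W')$ and of the compact
group $G_A^1$, the closure of $\pi(\exp(\ker n)Q^1)$. We give $G_A$ the
Haar measure whose image under~$\ell$ is the measure of~$V_A$. The mean
value of~$\Psi$ on~$G_A^1$ is then $\int_{G_A}\Phi$. Unfolding the sum
that defines~$\Phi$, and then integrating~$\omega$ over~$T_A$, we get
\begin{equation}\label{eq.unfold}
 \kappa\int_{G_A}\Phi
 =\kappa\int_{\sG_A}\one_{K^S}(g^S)\,\psi(g_S)\,e^{-h(g_S)}\dd g
 =\int\theta\dd\tau_A .
\end{equation}

\begin{prop}\label{prop.average}
One has
\[ \int_{L\Pi}\Psi\bigl(\pi(\exp(Lu+w))\bigr)\dd w
   =L^{b-1}\vol(\Pi)\int_{G_A}\Phi+\mathrm O(L^{b-2}). \]
\end{prop}
\begin{proof}
Suppose first that $U_{\bar F}$ has no nonconstant invertible function.
Then the rays of~$U$ span $\bar N\otimes\R$, so the morphism of tori
$\prod_{\alpha\in\sA_U}\iota_\alpha$ is surjective and has a section up to
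isogeny. Hence $\pi(Q^1)$ is open in~$G^1$. It therefore contains the
connected group $\pi(\exp(\ker n))$, and equals~$G_A^1$. Since $\Psi$ is
invariant under $\pi(Q^1)$, the integrand is constant and there is nothing
more to prove.

In general, expand $\Psi=\sum c_\chi\chi$ over the characters of~$G^1$
that are trivial on $\pi(Q^1)$. The coefficients decay faster than any
power of the norm of the differential $\mathrm d\chi$, and the number of
characters with $\abs{\mathrm d\chi}\leq R$ is polynomially bounded. For
$t\in\ker n$, write $\chi(\pi(\exp t))=e^{\mathrm i\varphi_\chi(t)}$, with
$\varphi_\chi$ a linear form. We have $\varphi_\chi=0$ exactly when $\chi$
is trivial on~$G_A^1$, and these characters give the main term.

For the others, note that $\varphi_\chi$ vanishes at $t(y_0)$, which spans
a complement of~$W$ in $\ker n$. So its restriction to~$W$ has norm
$\asymp\abs{\varphi_\chi}$, and the divergence theorem gives
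\[ \int_{L\Pi}e^{\mathrm i\varphi_\chi(w)}\dd w
   \ll L^{b-2}/\abs{\varphi_\chi}. \]
It is thus enough to bound $1/\abs{\varphi_\chi}$ by a fixed power of
$2+\abs{\mathrm d\chi}$. Since $\pi(\exp(\ker n))\subset\exp(N_\infty^1)$,
the restriction of $\mathrm d\chi$ to~$N_\infty^1$ is nonzero. By
Lemma~\ref{lem.cones}\,c), each $a\in N_\infty^1$ is $\iota(y)$ for some
$y\in Y$, which we may take linear in~$a$. Then $t(y)\in\ker n$ and
$\mathrm d\chi(a)=\mathrm i\varphi_\chi(t(y))$. So this restriction has
norm $\ll\abs{\varphi_\chi}$, and the next lemma finishes the proof.
\end{proof}

\begin{lemm}
There is an exponent~$j$ such that, for every character~$\chi$ of~$G^1$,
the restriction of $\mathrm d\chi$ to $N_\infty^1$ is either zero or of
norm $\gg(2+\abs{\mathrm d\chi})^{-j}$.
\end{lemm}
\begin{proof}
We use Baker's theorem~\cite[Theorem~3.1]{Bak} in the following form.
Given nonzero algebraic numbers $\gamma_1,\dots,\gamma_l$, there is~$j$
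such that each product $\prod\gamma_i^{m_i}$, with $m_i\in\Z$, either
equals~$1$ or is at distance at least $(2+\max\abs{m_i})^{-j}$ from~$1$.

For $x\in T(F)\cap KT(F_\infty)$, write $x_\infty=k(x)\exp(a(x))$, with
$k(x)$ in the maximal compact subgroup and $a(x)\in N_\infty^1$. As $G^1$
is compact, we may fix finitely many such~$x$ for which the $a(x)$
span~$N_\infty^1$. On the maximal compact subgroup of $T(F_v)$, for
$v\mid\infty$, the character~$\chi$ is the restriction of some
$m_v\in\bar M$, and we can take $\abs{m_v}\ll1+\abs{\mathrm d\chi}$. Since
$x_\infty$ is trivial in~$G$,
\[ e^{-\mathrm d\chi(a(x))}=\chi(k(x))
   =\prod_{v\mid\infty}\frac{m_v(x)}{\abs{m_v(x)}}, \]
with the ordinary absolute value of~$\C$. The right side is a product of
powers of fixed algebraic numbers, with exponents
$\mathrm O(1+\abs{\mathrm d\chi})$. If the restriction of $\mathrm d\chi$
is smaller than a small enough multiple of
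$(2+\abs{\mathrm d\chi})^{-j}$, Baker's theorem forces each of these
products to be~$1$. Then each $\mathrm d\chi(a(x))$ is a small element of
$2\pi\mathrm i\Z$, hence zero.
\end{proof}

\subsection{The asymptotic formula and equidistribution}\label{ss.final}
Let $T(\AD_F)^\perp$ be the closed subgroup generated by $T(F)$,
$T(F_\infty)$ and the groups $\iota_\alpha(\AD_{F_\alpha}^\times)$,
$\alpha\in\sA_U$. By Pontryagin duality, this is the group so denoted
in~\cite[\S3.8]{CLT}. As in that paper, $\sU$ has an \emph{automorphic
obstruction} if no element of $T(\AD_F)^\perp$ is integral at all finite
places. In that case $T(F)\cap\sU(\mathfrak o_F)$ is clearly empty.

\begin{theo}\label{thm.main}
Let $X$ be a smooth projective toric variety of positive dimension over a
number field~$F$, and let $D$ be a reduced invariant divisor with
$-(K_X+D)$ big. Let $\sU$ be a model of $X\setminus D$
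over~$\mathfrak o_F$, and let $H$ be the height given by a smooth adelic
metric on $-(K_X+D)$. Put
\[ b=\max_A\,\dim C_A,\qquad \tau=\sum_{A\ \mathrm{dominant}}\sX_A\tau_A . \]
Then $\tau$ is a Radon measure on~$X_S$, and for every smooth
$\theta\geq0$ with compact support,
\begin{equation}\label{eq.main}
 N(\theta;B)=\frac{\int\theta\dd\tau}{(b-1)!}\,B(\log B)^{b-1}
 +\mathrm O\bigl(B(\log B)^{b-2}\bigr).
\end{equation}
If $\sU$ has no automorphic obstruction, then
$\Theta=\int\delta_S\dd\tau$ is positive, and
\[ N(B)=\frac{\Theta}{(b-1)!}\,B(\log B)^{b-1}
   \bigl(1+\mathrm O(1/\log B)\bigr). \]
\end{theo}
\begin{proof}
By a partition of unity, it suffices to prove~\eqref{eq.main}, with a
finite integral, for $\theta$ supported near a given point $x_0\in X_S$.
Choose $\sigma=A\sqcup J$ such that $x_0$ lies in the closed orbit of
$X_\sigma(F_S)$. A measure $\tau_{A'}$ can charge $X_\sigma(F_S)$ only if
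$A'\subset A$. There are three cases.

If $A$ is dominant, its proper subfaces have cones of smaller dimension,
so $\tau=\sX_A\tau_A$ on $X_\sigma(F_S)$. The formula follows from
Propositions~\ref{prop.flow} and~\ref{prop.average}, together
with~\eqref{eq.vol} and~\eqref{eq.unfold}.

If $\dim C_A<b$, then $\tau$ vanishes on $X_\sigma(F_S)$, and the formula
follows from Lemma~\ref{lem.upper}.

Otherwise, by Lemma~\ref{lem.cones}, the coordinate of some element of~$A$
vanishes on~$C_A$. By Lemma~\ref{lem.empty}, there is an open
neighbourhood~$O$ of~$x_0$ such that $N(\theta;B)=0$ for all $\theta$
supported in~$O$. The measure~$\tau$ is carried by points to which the
first case applies. Applying that case near each such point of~$O$ shows
that $\tau(O)=0$. So both sides vanish, and~\eqref{eq.main} is proved.

Assume now that there is no automorphic obstruction, and let $A$ be
dominant. Integrality at all finite places is an open condition which
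ignores the archimedean components. It is therefore satisfied by a product
of an element of $T(F)$ and of elements of the groups
$\iota_\alpha(\AD_{F_\alpha}^\times)$. This product lies in~$\sG_A$.
Dividing it by a suitable $\iota(\ba)$ (Lemma~\ref{lem.good}), we obtain
$g\in\sG_A$ with $g^S\in K^S$ and $\delta_S(g_S)=1$. For $\theta=\delta_S$,
the integrand of~\eqref{eq.tau} is continuous, nonnegative, and positive
at~$g$. Hence $\Theta>0$.
\end{proof}

\begin{coro}
Assume that $\sU$ has no automorphic obstruction. As $B\to\infty$, the
points of $T(F)\cap\sU(\mathfrak o_F)$ of height at most~$B$ become
equidistributed in~$X_S$ for the probability measure
$\Theta^{-1}\delta_S\,\tau$. This holds for all large~$S$.
\end{coro}
\begin{proof}
Apply~\eqref{eq.main} to $\theta\delta_S$. Smooth functions are dense in
the continuous functions on the compact support of~$\delta_S$.
\end{proof}

\subsection{Comparison with the original statement}
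We now rewrite~$\Theta$ in the notation of~\cite{CLT}. Let $K$ be a compact
open subgroup of $T(\AD_{F,\fin})$, equal to~$K^S$ outside~$S$, which
leaves $\delta=\prod\delta_v$ and the local heights invariant. Let
$A(T,U,K)^*$ be the group of characters of $T(\AD_F)/T(\AD_F)^\perp K$; it
is finite because $T$ has finite class number. Let $\delta^\perp$ be the
product of~$\delta$ and the characteristic function of $T(\AD_F)^\perp K$.
Let $A(T)$ be the defect of weak approximation for~$T$.

Let $\mathrm dx$ be an invariant top form on~$T$. The Tamagawa measure
$\tau_U^\fin$ is the product of the measures $H_v^{-1}\abs{\mathrm dx}_v$
over the finite places, regularized by the Artin L-function of
$\Pic(U_E)$. For $v\mid\infty$, the residue measure $\tau_{A_v}$ on the
stratum $D_{A_v}(F_v)$ is $H_v^{-1}$ times the quotient of
$\abs{\mathrm dx}_v$ by $\mathrm dz$. These are the measures
of~\cite{Igusa} for our metric. Their normalizing constants $2$ and $2\pi$
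are the ratios between Tate's multiplicative Haar measures on $\R^\times$
and $\C^\times$ and our~$\mathrm dz$.

\begin{prop}\label{prop.compare}
Assume that $U_{\bar F}$ has no nonconstant invertible function. Then the
dominant faces are the unobstructed faces of largest cardinality. For such
a face, $b=\rank\Pic(U)+\sum_{v\mid\infty}\abs{A_v}$. Moreover,
\begin{multline*}
 \Theta=\frac{\abs{A(T,U,K)^*}}{\abs{A(T)}}\,
 \frac{\abs{\mathrm H^1(\Gamma,\Pic(X_E))}}{\abs{\mathrm H^1(\Gamma,\bar M)}}\\
 \times\sum_{A\ \mathrm{dominant}}\sX_A
 \int\delta^\perp\dd\tau_U^\fin\prod_{v\mid\infty}\tau_{A_v}(D_{A_v}(F_v)).
\end{multline*}
\end{prop}
\begin{proof}
Write $\bar\sA_U$ for the set of rays of~$U$. The hypothesis gives an
exact sequence
\begin{equation}\label{eq.pic}
 0\to\bar M\to\Z^{\bar\sA_U}\to\Pic(U_E)\to0 .
\end{equation}
So $V_A=N_\R$ for every face, and an unobstructed face has
$\dim C_A=\abs I-\rank M=\rank\Pic(U)+\abs A$. This proves the first two
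assertions.

Let $A$ be dominant. The $n_i$, $i\in I$, span $N_\R$ as a cone, so any
larger face would also be unobstructed. Hence $A$ is maximal. For
$v\mid\infty$, choose a maximal cone $\sigma_v\subset\sA_v$
containing~$A_v$; its other elements then belong to $\sA_{U,v}$. The group
$\sG_A\cap T(F_v)$ contains $T_{\sigma_v}$, and it is open because
$\prod_{\alpha\in\sA_U}\iota_\alpha$ is surjective. The $\bv_\beta$,
$\beta\in\sigma_v$, span~$N_v$. So $T(F_v)/T_{\sigma_v}$ is the group of
points of an anisotropic torus over~$F_v$, and is connected. It follows
that $\sG_A$ contains $T(F_\infty)$, that is, $\sG_A=T(\AD_F)^\perp$.

Let $\mu_T$ be the Tamagawa measure of $T(\AD_F)$. Under~$\ell$, the measure
of $T(\AD_F)/T(F)$ maps to that of~$N_\R$ multiplied by the Tamagawa
number~$\mathrm{Tam}(T)$. The integral of a $K$-invariant function
over~$\sG_A$ is therefore its $\mu_T$-integral over the open subgroup
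$\sG_AK$, multiplied by $\abs{A(T,U,K)^*}/\mathrm{Tam}(T)$. By theorems of
Ono~\cite{Ono63} and Voskresenski\u\i~\cite[Theorem~6]{Vos},
$\mathrm{Tam}(T)$ is $\abs{\mathrm H^1(\Gamma,\bar M)}$ divided by the
order of the Tate--Shafarevich group of~$T$, and that order is
$\abs{\mathrm H^1(\Gamma,\Pic(X_E))}/\abs{A(T)}$.

The integral~\eqref{eq.tau} now splits as a product. The archimedean
factor is $\prod\tau_{A_v}(D_{A_v}(F_v))$. As for the rest, the
convergence factors of~$\mu_T$ come from $\mathrm L(s,\bar M)$, and $\kappa$
is the Euler product of the local sums of $1/\Nm\ba$, regularized by
$\prod_{\alpha\in\sA_U}\zeta_{F_\alpha}(s)$. By Lemma~\ref{lem.good}, the
local sum at $v\notin S$ is $\int\delta_vH_v^{-1}$ for the Haar measure
giving mass~$1$ to the maximal compact subgroup. By~\eqref{eq.pic},
$\prod\zeta_{F_\alpha}(s)/\mathrm L(s,\bar M)=\mathrm L(s,\Pic(U_E))$. So
the remaining factor is $\int\delta^\perp\dd\tau_U^\fin$.
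\end{proof}

The number $\sX_A$ is the value at~$\rho$ of the characteristic function
of the cone $\Lambda'_A$ of~\cite[\S3.5]{CLT}, which is dual to~$C_A$.
Suppose, in the situation of the proposition, that some face of maximal
dimension is unobstructed. Then $b$ is the exponent of~\cite{CLT}. For the
obstructed faces of maximal dimension, $C_A$ has measure zero in $\ker n$,
by Lemma~\ref{lem.cones}. So the sum may be taken over all faces of maximal
dimension, and Theorem~\ref{thm.main} is exactly the main theorem
of~\cite{CLT}.

\begin{rema}
Two examples over~$\Q$ show why the general statement has to differ.

In Wilsch's threefold~\cite{Wil}, the rays are $\pm e_1,\pm e_2,\pm e_3$,
$e_1+e_2$ and $e_1+e_3$, and $D$ corresponds to $-e_1$, $e_1+e_2$ and
$e_1+e_3$. The face $\{e_1+e_2,e_1+e_3\}$ is obstructed, as one sees from
the first coordinate. The only dominant face is $\{-e_1\}$. Thus $b=3$, in
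agreement with Wilsch's count, while~\cite{CLT} predicts $b=4$.

Next, take the surface with rays $(1,0)$, $(-1,1)$, $(-1,0)$, $(-1,-1)$,
and let $D$ correspond to the last three, so that
$U=\mathbf A^1\times\gm$. The only dominant face is $\{(-1,0)\}$, which is
not maximal. For the standard model, the integral points accumulate in
$X(\R)$ at just two points, one for each unit of~$\Z$. Here the limit
measure is not a residue measure, and the group~$\sG_A$
in~\eqref{eq.tau} cannot be replaced by $T(\AD_F)^\perp$.
\end{rema}

\end{document}
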